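\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\lle}{\preccurlyeq}

\title{The mean square of Shintani's zeta function and a sub-Weyl bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\xi$ be a Shintani zeta function of integral binary cubic forms. We prove that the integral of $|\xi(\frac12+i\tau)|^2$ is $O(T^{5/3+\epsilon})$ over $[0,T]$ and $O(T^{4/3+\epsilon})$ over $[T,T+T^{1/3}]$. We also lower the subconvexity exponent $\frac{98}{99}$ of Hough and Lee to $\frac23-\frac1{720}$.
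\end{abstract}
\maketitle

\section{Introduction}
The size of a zeta function on its critical line can be measured pointwise or in mean square. In degree four the convexity bound is $\tau^{1+\epsilon}$, and the corresponding threshold for the mean square over $[0,T]$ is $T^{2+\epsilon}$. A power saving in the mean square implies subconvexity, but the converse would require a pointwise exponent below $\frac12$. This article treats both problems for the zeta functions of binary cubic forms.

Let $V_\zed$ be the lattice of forms $ax^3+bx^2y+cxy^2+dy^3$ with integer coefficients. Let $h(n)$ count the $\SL_2(\zed)$-classes of discriminant $n$, each weighted by the reciprocal of the order of its stabilizer. Shintani \cite{S72} showed that
\[
 \xi^\pm(s)=\sum_{n\ge1}h(\pm n)n^{-s}
\]
continue to the plane, with poles only at $1$ and $\frac56$, both simple. The combinations $\xi^{\mathrm{add}},\xi^{\mathrm{sub}}=\sqrt3\,\xi^+\pm\xi^-$ have self-dual functional equations of degree four \cite{O97,N98}. Write $\xi$ for any of these four functions. Hough and Lee \cite{HL} proved that $\xi(\frac12+i\tau)\ll\tau^{98/99+\epsilon}$. Our main result strengthens this to a bound for the mean square.

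\begin{theorem}\label{mean}
Let $\epsilon>0$, $T\ge2$ and $T^{1/3}\le U\le T$. Then
\[
 \int_T^{T+U}\left|\xi\left(\tfrac12+i\tau\right)\right|^2d\tau\ll_\epsilon T^{1+\epsilon}\min\left(U,T^{2/3}\right).
\]
In particular $\int_0^T|\xi(\frac12+i\tau)|^2d\tau\ll_\epsilon T^{5/3+\epsilon}$.
\end{theorem}

Thus $|\xi(\frac12+i\tau)|\le\tau^{1/3+\epsilon}$ outside a set of density zero. For comparison, the mean value theorem for Dirichlet polynomials would give only $T^{2+\epsilon}$ even under the conjecture $h(n)\ll|n|^\epsilon$. The case $U=T^{1/3}$ corresponds to the Weyl exponent $\frac23$. Pointwise we can go further.

\begin{theorem}\label{point}
For $\epsilon>0$ and $\tau\ge2$ we have
$\xi\left(\tfrac12+i\tau\right)\ll_\epsilon\tau^{\frac23-\frac1{720}+\epsilon}$.
\end{theorem}

We do not reach the Lindel\"of Hypothesis, either pointwise or in mean square. Theorem \ref{mean} does show that the error in counting classes is usually smaller than the square root of their number.

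\begin{corollary}\label{error}
Let $E^\pm(x)$ be $\sum_{n\le x}h(\pm n)$ minus the residues of $\xi^\pm(s)x^s/s$ at $1$ and $\frac56$. Then
$\big(\frac1X\int_1^X|E^\pm(x)|^2dx\big)^{1/2}\ll_\epsilon X^{9/20+\epsilon}$.
\end{corollary}

\subsection{Discussion of method}
Plancherel's theorem reduces the mean square over $[T,2T]$ to sums over forms with the phase $\alpha\sqrt{|\Disc|}$. This phase is exactly quadratic on each plane spanned by two cubes of linear forms, and it is nearly quadratic on a neighborhood of such a plane. So the sum is an average over $\SL_2(\bR)$ of theta sums in which two of the four variables have full length. A theta sum is controlled by the height of a lattice in $\bR^8$. Our lattices lie on an expanding horosphere of $\SL_2(\bR)\times\SL_2(\bR)$, and a contraction inequality, used at its critical exponent, gives square root cancellation on average.

For short intervals we approximate $\log|\Disc|$ by quadratic polynomials on small balls. For Theorem \ref{point} we lengthen these balls radially and find cancellation in the resulting off-diagonal terms. In each case the cusp is handled with no loss in the exponent.

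\subsection{Background and related work}
The closest earlier work is \cite{HL} and its extension \cite{HL2} to twists by cusp forms. From \cite{HL} we take the approximate functional equation, the use of Bhargava's averaging \cite{B05}, and the separate summation over $d$ when $a=0$.

The estimation of theta sums by averages of lattice heights is due to G\"otze \cite{G04} and to Buterus, G\"otze, Hille and Margulis \cite{BGHM}. Lemma \ref{contract} is a version of the system of inequalities of Eskin, Margulis and Mozes \cite{EMM}. Blomer \cite{B20} applied G\"otze's work to subconvexity for Epstein zeta functions, and reduced their mean square to that of a theta function. The pattern behind Theorem \ref{point} (difference, apply Poisson summation, then use a higher derivative test) is classical for the Riemann zeta function \cite{GK}; the test we use is Heath-Brown's \cite{HB}. In degree three, Dasgupta, Leung and Young \cite{DLY} obtained the mean square bound $T^{4/3+\epsilon}$ for cusp forms by a different method.

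\section*{Notation}
We write $e(x)=e^{2\pi ix}$ and $Q[v]=v\cdot Qv$, and $\Delta^*$ is the dual of a lattice $\Delta$. The parameter $T$ is large, and $X\lle Y$ means $|X|\ll_\epsilon T^{O(\epsilon)}Y$. The letter $\Omega$ denotes a compact subset of $G=\SL_2(\bR)$, independent of $T$, which may grow from line to line. A \emph{bump} is a smooth function on $\bR^4$, supported in a ball of radius $O(1)$, whose derivatives of each order $j\geq 0$ are $O_j(1)$. We fix a bump $\chi\ge0$ supported in $|v|\le\frac12$ with $\chi(0)>0$. We also fix a smooth $\kappa\ge0$ supported in $[-\frac14,\frac14]$ with $\int\kappa=1$.

\section{Background}
\subsection{The approximate functional equation}
Identify a real form with $(a,b,c,d)\in\bR^4$ and put
\begin{equation}\label{D}
 D=-\tfrac1{27}\Disc=\left(ad-\tfrac13bc\right)^2+\tfrac4{27}\left(ac^3+b^3d-b^2c^2\right).
\end{equation}
On $V^-=\{D>0\}$ let $\lambda=D^{1/4}$. Let $\Gamma=\SL_2(\zed)$, which acts freely on $V^-$. Let $L$ be either $V_\zed$ or its sublattice $\hat V_\zed$ defined by $3\mid b$, $3\mid c$. Set
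\[
 \Sigma(\psi)=\sum_{f\in\Gamma\backslash(L\cap V^-)}\psi(\lambda(f)).
\]
There are $O(N^4)$ classes with $\lambda\le N$. Nakagawa \cite{N98} proved Ohno's conjecture that for $n>0$ there are exactly $3h(n)$ classes of discriminant $-27n$ in $\hat V_\zed$. Hence $\Sigma(\lambda^{-4s})$ equals $27^s\xi^-(s)$ or $3\xi^+(s)$ according to the choice of $L$, and only negative discriminants need be considered.

Take the approximate functional equation of \cite[\S2.1]{HL} (see \cite[Theorem 5.3]{IK}). Truncate it, insert a dyadic partition of unity, and move the contour defining its weight to real part $\epsilon$. For $\tau\asymp T$ this gives
\begin{equation}\label{afe}
 \xi\left(\tfrac12+i\tau\right)\lle1+\sum_L\sum_{1\le N=2^j\le T^{1/2+\epsilon}}N^{-2}\int_{|v|\le T^\epsilon}|S_N(\tau+v)|\,dv .
\end{equation}
Here $S_N(\tau)=\Sigma(w(\lambda/N)\lambda^{-4i\tau})$, and $w$ is a fixed smooth real function supported in $[\frac12,2]$. From now on
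\[
 1\le N\le T^{1/2+\epsilon},\qquad \eta=T^{-1/3},\qquad M=\eta N,\qquad \alpha\asymp T/N^2 .
\]
Note that $1/\alpha\lle1$. For $x>0$ and $Z\ge1$ define
\[
 \psi_{x,Z}(\lambda)=w\Big(\frac\lambda N\Big)\,\kappa\Big(\frac{\log(\lambda/x)}{Z\eta}\Big)\lambda^{-4iT}.
\]

\begin{proposition}\label{main}
We have
\begin{align}
 \Sigma\big(w(\lambda/N)e(\alpha\lambda^2)\big)&\lle N^2T^{1/3},\label{A}\\
 \Big(\int_0^\infty|\Sigma(\psi_{x,1})|^2\frac{dx}x\Big)^{1/2}&\lle N^2T^{1/3},\label{B}\\
 S_N(T)&\lle N^2T^{2/3-1/720}.\label{C}
\end{align}
\end{proposition}

\begin{proof}[Deduction of Theorems \ref{mean} and \ref{point}]
Theorem \ref{point} follows from \eqref{afe} and \eqref{C}. For $|v|\le T^{1/3}$,
\[
 \int_0^\infty\Sigma(\psi_{x,1})x^{-4iv}\frac{dx}x=\eta\,S_N(T+v)\int\kappa(y)e^{4i\eta vy}dy,
\]
and the last integral has real part at least $\cos1$. Plancherel's theorem and \eqref{B} give $\int_{|v|\le T^{1/3}}|S_N(T+v)|^2dv\lle N^4T^{4/3}$. Adding over intervals and using \eqref{afe} yields the bound $UT^{1+\epsilon}$.

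Next put $P(\beta)=\Sigma(w(\lambda/N)e(\beta\lambda^2/N^2))$, and let $w_1\in C_c^\infty(\bR_+)$ equal $1$ on $[\frac14,4]$. By Fourier inversion,
\[
 N^{4i\tau}S_N(\tau)=\int_\bR P(\beta)\int w_1(y)y^{-2i\tau}e(-\beta y)\,dy\,d\beta .
\]
For $\tau\asymp T$, integration by parts lets us restrict to $|\beta|\asymp T$ with error $O(1)$. Interchange the integrals and apply Plancherel's theorem for the Mellin and then the Fourier transform. By \eqref{A} and its conjugate,
\[
 \int_{\tau\asymp T}|S_N(\tau)|^2d\tau\ll T+\int_{|\beta|\asymp T}|P(\beta)|^2d\beta\lle N^4T^{5/3}.
\]
With \eqref{afe} this completes Theorem \ref{mean}.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{error}]
By the functional equation, $\int_T^{2T}|\xi(-\epsilon+i\tau)|^2d\tau\lle T^5$. Theorem \ref{mean} and the convexity of mean values \cite[\S7.8]{Ti} then give the exponent $5-20\sigma/3$ on the line $\operatorname{Re}s=\sigma\in[0,\frac12]$, and at most $\frac53$ further right. So $\int_1^\infty E^\pm(x)x^{-s-1}dx$, which is $\xi^\pm(s)/s$ less its polar parts at $1$ and $\frac56$, lies in the Hardy space $H^2$ of $\operatorname{Re}s>\sigma$ for each $\sigma>\frac9{20}$. By the Paley--Wiener theorem, $\int_1^\infty|E^\pm(x)|^2x^{-2\sigma-1}dx<\infty$.
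\end{proof}

\subsection{Background regarding $\SL_2(\bR)$}
The action on forms is $(gf)(x,y)=f((x,y)g)$. It preserves $D$ and the pairing
\[
 \langle f,f'\rangle=f_1f_4'-\tfrac13f_2f_3'+\tfrac13f_3f_2'-f_4f_1' .
\]
Let $a_t=\diag(1/t,t)$ and $n_u=\exp(u\mathsf n)=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$, let $\bar n_u$ be the transpose of $n_u$, and let $k_\theta$ be a rotation. Then $a_tn_ua_t^{-1}=n_{t^2u}$ and
\[
 a_t(a,b,c,d)=(t^{-3}a,t^{-1}b,tc,t^3d),\qquad (n_uf)(x,y)=f(x+uy,y).
\]
For $g=n_ua_tk_\theta$ write $t(g)=t$.

With $f_0=x^3+y^3$, each $v\in V^-$ is uniquely $\lambda(v)g_vf_0$ with $g_v\in G$, and Lebesgue measure is a constant times $dD\,dg$. So on a level set of $D$, Haar measure is $da\,db\,dc/|\partial_dD|$ times a constant independent of the level.

For $t\ge1$ let $\sS_t=\{n_ua_{t'}k_\theta:0\le u\le1,\ t/2\le t'\le2t\}$. The sets $\sS_1,\sS_2,\sS_4,\dots$ cover $\Gamma\backslash G$ with bounded multiplicity.

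\begin{lemma}\label{cover}
If $F\ge0$ is left $\Gamma$-invariant, then
\[
 \int_{\sS_t}F\ll t^{-2}\int_\Omega F(a_tg)\,dg\qquad\text{and}\qquad
 \int_{\sS_t}F\ll\sum_\pm\int_\Omega F(ga_t^{\pm1})\,dg .
\]
\end{lemma}
\begin{proof}
For the first bound, extend $u$ to $[0,\lceil t^2\rceil]$ by periodicity and use $n_ua_t=a_tn_{u/t^2}$.

For the second, let $g=n_ua_{t'}k_\theta\in\sS_t$. If the upper left entry of $k_\theta$ has modulus at least $\frac12$, then $k_\theta=\pm n_{u'}a_z\bar n_v$ with $z\asymp1$ and $v\ll1$. Thus $ga_t^{-1}=\pm n_{u''}a_{t'z/t}\bar n_{v/t^2}\in\Gamma\Omega$. Otherwise apply this to $g$ times a quarter turn. That rotation conjugates $a_t$ to $a_t^{-1}$, so $ga_t\in\Gamma\Omega$.
\end{proof}

\subsection{The averaging technique}
Let $\omega\ge0$ be supported in $\Omega$, and put
\[
 \Theta(g)=\sum_{v\in g^{-1}L\cap V^-}\omega(g_v)\psi(\lambda(v)).
\]
Unfolding gives $\int_{\Gamma\backslash G}\Theta=\|\omega\|_1\Sigma(\psi)$. For $t_0\ge2$ let $\sC(t_0)$ be the contribution to $\Sigma(\psi)$ of the part of the standard fundamental domain with $t(g)>t_0$. Then
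\begin{equation}\label{average}
 |\Sigma(\psi)|\le|\sC(t_0)|+\|\omega\|_1^{-1}\sum_{1\le t=2^j\le t_0}\int_{\sS_t}|\Theta| .
\end{equation}

\begin{lemma}\label{cusp}
Let $\psi$ be $\psi_0(\lambda)\lambda^{-4iT}$ or $\psi_0(\lambda)e(\alpha\lambda^2)$. Suppose that $\psi_0$ has total variation $O(1)$ and is supported in a subinterval of $[N/2,2N]$ of length $O(\zeta N)$, where $\zeta\le1$. Then
\[
 \sC(t_0)\ll\zeta N^4t_0^{-2}+N^3t_0^{-3}+T^{1/6}N^{5/2}t_0^{-1/2}+N^4T^{-1}.
\]
The first two terms may be omitted if $t_0\ge C_1N^{1/3}$, for a suitable constant $C_1$.
\end{lemma}
\begin{proof}
We have $\sC(t_0)=\sum_f\psi(\lambda(f))\omega^*(g_f)$, where $f$ runs over $L\cap V^-$ modulo $\{\pm n_u:u\in\zed\}$ and
\[
 \omega^*(g)=\|\omega\|_1^{-1}\int_{t(g\gamma^{-1})>t_0}\omega(\gamma)\,d\gamma\in[0,1].
\]
The function $\omega^*(n_ua_tk_\theta)$ is independent of $u$, nondecreasing in $t$, and zero unless $t\gg t_0$.

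Forms with $a\ne0$ are counted trivially. We may take $0<a\ll Nt_0^{-3}$ and $0\le b<3a$, so there are none if $t_0\ge C_1N^{1/3}$. Put $p=b^2-3ac$. Then $p\ll N^2t_0^{-2}$, which leaves $O(1+N^2t_0^{-2}/a)$ values of $c$. The classical syzygy reads
\[
 (2b^3-9abc+27a^2d)^2=4p^3+729a^2D .
\]
Here $729a^2D$ lies in an interval $[Y,Y+\ell]$ with $Y\asymp a^2N^4$ and $\ell\asymp\zeta a^2N^4$. So given $a,b,c$, the number of $d$ is $\ll1+\zeta N^4(|4p^3+Y|+\ell)^{-1/2}$. As $p$ runs through a progression modulo $3a$, comparison with an integral gives
\[
 \sum_p(|4p^3+Y|+\ell)^{-1/2}\ll\ell^{-1/2}+a^{-1}Y^{-1/6}.
\]
Each pair $(a,b)$ therefore gives $O(N^2/a+\zeta N^{10/3}a^{-4/3})$ forms. Summing yields the first two terms.

If $a=0$, we may take $b>0$ and $0\le c<2b$. Then the rotation part of $g_f$ is fixed and $t(g_f)$ is a constant times $\lambda/b$. Hence $b\ll N/t_0$. Since $27D=4b^3(d-c^2/4b)$, the weight $\omega^*(g_f)$ is monotone in $d$. The phase has size $T$ and is a multiple of the logarithm or the square root of $d-c^2/4b\asymp J=N^4/b^3$. The exponent pair $(\frac16,\frac23)$ \cite[Chapter 3]{GK} and partial summation bound the sum over $d$ by $O(T^{1/6}J^{1/2}+J/T)$. Summing over $b,c$ yields the last two terms.
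\end{proof}

\subsection{Heights of lattices}
For a lattice $\Lambda\subset\bR^n$ let $\hgt_k(\Lambda)$ be the reciprocal of the least covolume of a subgroup of rank $k$. Put $\hgt_0=1$ and $\hgt=\max_k\hgt_k$. We use the following standard facts.
\begin{itemize}
\item Any fixed ball about $0$ contains $\asymp\hgt(\Lambda)$ points of $\Lambda$, and its translates contain $O(\hgt(\Lambda))$ points.
\item $\hgt_k(g\Lambda)\le\|\wedge^kg^{-1}\|\hgt_k(\Lambda)$, and $\hgt(\Lambda^*)=\covol(\Lambda)\hgt(\Lambda)$.
\item Primitive subgroups satisfy $\covol(\Delta\cap\Delta')\covol(\Delta+\Delta')\le\covol(\Delta)\covol(\Delta')$.
\end{itemize}
The \emph{weights} of a representation $\pi$ of $G$ are the exponents $m$ of the eigenvalues $R^m$ of $\pi(a_R)$, counted with multiplicity.

\begin{lemma}\label{contract}
Let $\pi_i$ be finitely many commuting representations of $G$ on $\bR^8$, in each of which the positive weights sum to at most $2/\beta$. Put $\ba_R=\prod_i\pi_i(a_R)$. Let $\varrho$ be a representation of $G$ on $\bR^8$, and let $Y_i\in\mathfrak{sl}_2(\bR)$ be such that $d\varrho(Y_i)-d\pi_i(\mathsf n)$ commutes with every $\ba_R$. Then for $1\le r\le R$ there is a probability measure $\nu$ on $\Omega$, carried by the group generated by the $\exp(\bR Y_i)$, such that every lattice $\Lambda$ satisfies
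\[
 \int\hgt(\ba_R\varrho(\gamma)\Lambda)^\beta\,d\nu(\gamma)\ll_\epsilon R^\epsilon\hgt(\ba_r\Lambda)^\beta .
\]
\end{lemma}
\begin{proof}
Fix $B\ge2$. The constants $C$ below do not depend on $B$. Let $\pi$ be one of the $\pi_i$ and put $g_\sigma=\pi(a_Bn_\sigma)$. We claim that
\begin{equation}\label{vector}
 \int_0^1|g_\sigma v|^{-\beta}d\sigma\le C|v|^{-\beta}\qquad(0\ne v\in\wedge^k\bR^8).
\end{equation}
Projecting to an irreducible summand, we may take $v$ to be a binary form of degree at most $2/\beta$. Factor it into complex linear forms $px+p'y$. Norms of binary forms are multiplicative up to constants, so by H\"older's inequality it suffices that
\[
 \int_0^1\big(|p|^2B^{-2}+B^2|p\sigma+p'|^2\big)^{-1}d\sigma\le C\qquad\text{when }|p|^2+|p'|^2=1 .
\]
If $|p|\le\frac12$ the integrand is bounded. Otherwise the integral over all of $\bR$ is bounded. This proves \eqref{vector}.

Let $E\ge1$ bound all the norms $\|\wedge^kg_\sigma^{\pm1}\|$ for $0\le\sigma\le1$ and all $\pi_i$. Put $F=\max_kF_k$, where $F_k=E^{-2k(8-k)}\hgt_k$. Fix $0<k<8$ and let $\Delta$ realize $\hgt_k(\Lambda)$. Suppose every other primitive subgroup of rank $k$ has covolume above $E^2\covol(\Delta)$. Then $g_\sigma\Delta$ realizes $\hgt_k(g_\sigma\Lambda)$, and \eqref{vector} applies. If not, the third fact above gives $\hgt_k(\Lambda)^2\le E^2\hgt_{k-j}(\Lambda)\hgt_{k+j}(\Lambda)$ for some $j\ge1$. In that case $F_k(g_\sigma\Lambda)\le E^{2-2j^2}F(\Lambda)\le F(\Lambda)$. As $F_0$ and $F_8$ are invariant, we conclude that
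\begin{equation}\label{step}
 \int_0^1F(g_\sigma\Lambda)^\beta d\sigma\le CF(\Lambda)^\beta .
\end{equation}

Let $\nu_\rho$ be the law of $\gamma=\exp(\rho^{-2}\sum\sigma_iY_i)$, with the $\sigma_i$ independent and uniform in $[0,1]$. By hypothesis,
\[
 \ba_{B\rho}\,\varrho(\gamma)=\big(1+O_B(\rho^{-2})\big)\Big(\prod_i\pi_i(a_Bn_{\sigma_i})\Big)\ba_\rho .
\]
For $\rho\ge\rho_0(B)$, applying \eqref{step} once for each $i$ gives
\[
 \int F(\ba_{B\rho}\varrho(\gamma)\Lambda)^\beta d\nu_\rho(\gamma)\le CF(\ba_\rho\Lambda)^\beta .
\]
Iterate this over $\rho=\rho_0rB^j\le R$, and let $\nu$ be the convolution of the $\nu_\rho$, with larger $\rho$ on the left. Its support is bounded because $\sum\rho^{-2}\ll1$. The total loss is $O_B(C^{\log R/\log B})$, which is $O(R^\epsilon)$ for large $B$.
\end{proof}

\subsection{Bounds for exponential sums}

\begin{lemma}\label{theta}
Let $\Delta\subset\bR^4$ be a lattice, let $Q$ be real symmetric, and put $\Lambda=\{(h,Qh+k):h\in\Delta,\ k\in\Delta^*\}$. For any bumps $W_h,W$ and any $l\in\bR^4$, both
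\[
 \sum_{h\in\Delta,\ |h|\ll1}\Big|\sum_{v\in\Delta}W_h(v)e(v\cdot Qh)\Big|\qquad\text{and}\qquad
 \Big|\sum_{v\in\Delta}W(v)e\big(\tfrac12Q[v]+l\cdot v\big)\Big|^2
\]
are $O(\hgt(\Lambda)/\covol(\Delta))$.
\end{lemma}
\begin{proof}
Expanding the square reduces the second expression to the first. By Poisson summation in $v$, the first is $\ll\covol(\Delta)^{-1}\sum_{y\in\Lambda}(1+|y|)^{-9}$. The last sum is $O(\hgt(\Lambda))$.
\end{proof}

\begin{lemma}[{Heath-Brown \cite[Theorem 1]{HB}}]\label{HB}
Let $j\ge3$. If $\phi$ is smooth and real with $|\phi^{(j)}|\asymp\vartheta$ on $[0,J]$, then
\[
 \sum_{1\le n\le J}e(\phi(n))\ll J^{1+\epsilon}\Big(\vartheta^{\frac1{j(j-1)}}+J^{-\frac1{j(j-1)}}+J^{-\frac2{j(j-1)}}\vartheta^{-\frac2{j^2(j-1)}}\Big).
\]
\end{lemma}

\section{Proof of Theorem \ref{mean}}
\subsection{The long interval}
We prove \eqref{A}. Put $R=T^{1/6}$, so that $\eta=R^{-2}$ and $N\sqrt\alpha\asymp R^3$. We may assume $\alpha\le R^4$, since otherwise $N\ll T^{1/6}$ and the trivial bound $O(N^4)$ suffices. Let
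\[
 \mathsf B=N\diag(1,\eta,\eta,1),\qquad \omega(g)=\chi\big(N\mathsf B^{-1}(gf_0-f_0)\big).
\]
Then $\|\omega\|_1\asymp\eta^2$, and the terms of $\Theta(g)$ have $a,d\asymp N$ and $b,c\ll\eta N$. For these terms \eqref{D} gives
\begin{equation}\label{quadratic}
 \alpha\lambda^2=\alpha\left(ad-\tfrac13bc\right)+O(\alpha N^2\eta^3).
\end{equation}
The error is $O(1)$, and so are its derivatives with respect to $\mathsf B^{-1}v$. It can therefore be absorbed into a bump, and Lemma \ref{theta} applies with $\Delta=\mathsf B^{-1}g^{-1}L$.

To identify the resulting lattice, let $L^\vee$ be the dual of $L$ under $\langle\,,\rangle$. For $h\in g^{-1}L$ and $k\in g^{-1}L^\vee$ put $v^\pm=\alpha^{-1/2}(\alpha h\pm k)$. The lattice consists of the vectors
\[
 \Big(\frac{\mathsf B^{-1}(v^++v^-)}{2\sqrt\alpha},\ \sqrt\alpha\,\mathsf B\big(v_4^+,-\tfrac13v_3^+,-\tfrac13v_2^-,v_1^-\big)\Big).
\]
Such a vector has length $\asymp|a_Rv^+|+|a_R^{-1}v^-|$. So if we define
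\begin{align*}
 \Lambda_\alpha&=\{\alpha^{-1/2}(\alpha h+k,\alpha h-k):h\in L,\ k\in L^\vee\},\\
 \sH(r_1,r_2;g)&=\hgt\big((a_{r_1}g,a_{r_2}^{-1}g)\Lambda_\alpha\big),
\end{align*}
then $\Theta(g)\ll N^2\eta\,\sH(R,R;g^{-1})^{1/2}$. The second part of Lemma \ref{cover} gives
\begin{equation}\label{tubes}
 \|\omega\|_1^{-1}\int_{\sS_t}|\Theta|\ll N^2T^{1/3}\sum_\pm\int_\Omega\sH(Rt^{\pm1},Rt^{\mp1};g)^{1/2}dg .
\end{equation}
The next lemma shortens the two flows, and the one after it bounds what remains.

\begin{lemma}\label{shorten}
If $1\le r_i\le R_i\le T$ for $i=1,2$, then
\[
 \int_\Omega\sH(R_1,R_2;g)^{1/2}dg\lle\int_\Omega\sH(r_1,r_2;g)^{1/2}dg,
\]
with a larger $\Omega$ on the right.
\end{lemma}
\begin{proof}
Let $\varrho=\pi_1$ be the action of $G$ on the first copy of $\bR^4$ alone. Its positive weights are $3$ and $1$. Apply Lemma \ref{contract} with $\beta=\frac12$ and $Y_1=\mathsf n$ to the lattice $(g,a_{R_2}^{-1}g)\Lambda_\alpha$. Since $a_{R_2}^{-1}n_ua_{R_2}$ is bounded for $u\ll1$, we obtain
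\[
 \int\sH(R_1,R_2;\gamma g)^{1/2}d\nu(\gamma)\lle\sH(r_1,R_2;g)^{1/2}.
\]
Integrate over $g$ and use the invariance of Haar measure. This replaces $R_1$ by $r_1$. The same argument in the second copy, with $\bar n_u$ in place of $n_u$, replaces $R_2$ by $r_2$.
\end{proof}

\begin{lemma}\label{base}
If $\alpha\ge T^\epsilon$, $r_1r_2=\alpha^{1/2}$ and $r_1,r_2\ge\alpha^{1/8}$, then $\int_\Omega\sH(r_1,r_2;g)^{1/2}dg\ll\log T$.
\end{lemma}
\begin{proof}
Let $\sB$ be the box
\[
 |a|\le r_1^2/r_2,\qquad|b|\le1/r_2,\qquad|c|\le1/r_1,\qquad|d|\le r_2^2/r_1,
\]
which has volume $16$. If $(h,k)$ gives a point of $(a_{r_1}g,a_{r_2}^{-1}g)\Lambda_\alpha$ in the unit ball, then $gh\in\sB$. For fixed $h$, the vector $gk$ lies in a translate of a box with sides $\ll(r_1/r_2^2,r_1,r_2,r_2/r_1^2)$. Up to constants this is the polar body of $\sB$ under $\langle\,,\rangle$. By the duality of heights,
\[
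 \sH(r_1,r_2;g)^{1/2}\ll\#\{h\in L:gh\in\sB\}.
\]
We integrate this count over $\Omega$. The form $h=0$ contributes $O(1)$.

Suppose $D(h)\ne0$, so that $|D(h)|\ge\frac1{27}$. On $\sB$, each of $|bc|$, $|ac^3|$, $|b^3d|$ is at most $\alpha^{-1/2}$. So \eqref{D} shows that $D>0$, and that at $gh$ we have $|ad|\asymp\lambda^2\ll r_1r_2$ and $|\partial_dD|\asymp|a|\lambda^2$. The set of all $g\in G$ with $gh\in\sB$ thus has measure
\[
 \ll\frac1{r_1r_2\lambda^2}\int\frac{da}{|a|}\ll\frac{\log T}{r_1r_2\lambda^2}.
\]
Unfolding and summing over classes with $\lambda^2\ll r_1r_2$, these forms contribute $O(\log T)$.

The remaining forms are $h=\ell^2m$, where $\ell,m$ are nonzero integral linear forms and $\ell$ is primitive. Let $|h|\asymp X\geq 1$. The largest coefficient of $gh$ is $a$ or $d$, and by symmetry we take it to be $a$. Then $X\asymp|a|\le r_1^2/r_2$. Along a coset $\{n_ug\}$ the coefficient $b$ is linear in $u$ with slope $3a$. So the admissible $g\in\Omega$ have measure $O(1/(r_2X))$.

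It remains to count the $h$ that occur. Put $j=\det(\ell,m)$, and let $p$ be the coefficient of $x$ in $g\ell$. We have $|p|\asymp|\ell|$ because $a$ is the largest coefficient. The identity $b^2-3ac=j^2p^2$ gives
\[
 |j||\ell|\ll Y:=(1+X/r_1)^{1/2}.
\]
Given $\ell$ and $j$, the form $m$ lies in a coset of $\zed\ell$ and has $|m|\ll X/|\ell|^2$. There are $O(1+X/|\ell|^3)$ choices, and the term $1$ may be omitted when $j=0$. The number of $h$ is therefore
\[
 \ll\sum_\ell\frac X{|\ell|^3}+\sum_{|\ell|\ll Y}\frac Y{|\ell|}\Big(1+\frac X{|\ell|^3}\Big)\ll XY .
\]
Since $r_1\le r_2^3$ we have $Y\ll r_2$. So each dyadic range of $X$ contributes $O(1)$.
\end{proof}

Take $t_0=C_1N^{1/3}$. Lemma \ref{cusp} gives $\sC(t_0)\lle N^2T^{1/3}$. For $t\le t_0$ we have $R/t\gg\alpha^{1/6}$. If $\alpha\ge T^\epsilon$, put
\[
 r=\min(R/t,\alpha^{1/4}),\qquad r'=\alpha^{1/2}/r .
\]
Then $\alpha^{1/8}\le r\le r'\le Rt$, and Lemmas \ref{shorten} and \ref{base} show that the integrals in \eqref{tubes} are $\lle1$. If $\alpha<T^\epsilon$, then $\sH(1,1;g)\lle1$, and $R/t$ may be replaced by $\max(1,R/t)$ at a cost of $T^{O(\epsilon)}$. Lemma \ref{shorten} then gives the same bound. By \eqref{average} this proves \eqref{A}.

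\subsection{Short intervals}
For the rest of the paper $\omega(g)=\chi((gf_0-f_0)/\eta)$, so $\|\omega\|_1\asymp\eta^3$. We write $\Theta_{x,Z}$ for the function $\Theta$ attached to $\psi_{x,Z}$. Its phase is $\varphi=-\frac T{2\pi}\log D$. By \eqref{D} the Hessian of $\varphi$ at $xf_0$ is $\alpha Q_0$, where
\[
 \alpha=\frac T{\pi x^2},\qquad Q_0[v]=a^2+d^2+\tfrac23bc .
\]
The terms of $\Theta_{x,1}$ have $v=xf_0+O(M)$. Since $TM^3/N^3=1$, the cubic Taylor remainder can be absorbed into a bump in $v/M$. Lemma \ref{theta} gives
\begin{equation}\label{ball}
 |\Theta_{x,1}(g)|^2\ll M^4H_M(g,\alpha),
\end{equation}
where
\[
 H_m(g,\alpha)=\hgt\big\{\big(h/m,\ m(\alpha Q_0h+k)\big):h\in g^{-1}L,\ k\in(g^{-1}L)^*\big\}.
\]
Let $\E_\alpha$ denote the average over the range $\alpha\asymp T/N^2$.

\begin{lemma}\label{ballmean}
Let $1\le t\le T$ and $\mu=\max(1,t/M)$. Then
\[
 \E_\alpha\int_\Omega H_M(a_tg,\alpha)\,dg\lle t^4\mu^4 .
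\]
\end{lemma}
\begin{proof}
The two choices of $L$ give lattices commensurable with bounded index, so let $L=V_\zed$. We first reduce $H_M$ to $H_t$. If $M<t$, then $H_M\le\mu^4H_t$.

If $M\ge t$, view $\gamma\in G$ as a $4\times4$ matrix and put
\[
 \ba_R=\begin{pmatrix}R^{-1}&0\\0&R\end{pmatrix},\qquad
 \varrho(\gamma)=\begin{pmatrix}1&0\\Q_0&1\end{pmatrix}\begin{pmatrix}\gamma&0\\0&\gamma^{-\top}\end{pmatrix}\begin{pmatrix}1&0\\-Q_0&1\end{pmatrix}.
\]
Then $H_m(g\gamma^{-1},\alpha)=\hgt(\ba_{m\sqrt\alpha}\,\varrho(\gamma)\Lambda)$ for a lattice $\Lambda$ depending only on $g$ and $\alpha$. The matrix $d\varrho(Y)$ is block diagonal except for the lower left block $Q_0Y+Y^\top Q_0$. Take the generators of $a_t$ and of the rotations,
\[
 Y_1v=(-3a,-b,c,3d),\qquad Y_2v=(-b,\,3a-2c,\,2b-3d,\,c).
\]
Their blocks $P_1,P_2$ are given by
\[
 \tfrac12P_1[v]=3(d-a)(d+a),\qquad \tfrac12P_2[v]=(b-c)\left(\tfrac23(b+c)-a-d\right).
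\]
The four linear factors are independent. So $\bR^8$ is the direct sum of $\ker P_2\oplus\operatorname{im}P_1$ and $\ker P_1\oplus\operatorname{im}P_2$. Let $\pi_i$ act on the $i$th summand as two copies of the standard representation, with $d\pi_i(\mathsf n)(h,k)=(0,P_ih)$, and trivially on the other summand. Then $\ba_R=\pi_1(a_R)\pi_2(a_R)$, and Lemma \ref{contract} applies with $\beta=1$. Since $1/\alpha\lle1$, it gives
\[
 \int_\Omega H_M(a_tg,\alpha)\,dg\lle\int_\Omega H_t(a_tg,\alpha)\,dg .
\]

Now let $g\in\Omega$, $Q=g^{-\top}Q_0g^{-1}$ and $\Delta=a_t^{-1}L=t^3\zed\times t\zed\times t^{-1}\zed\times t^{-3}\zed$. Up to constants, $H_t(a_tg,\alpha)$ counts $(h,k)\in\Delta\times\Delta^*$ with
\[
 |h|_\infty\le t/3,\qquad|\alpha Qh+k|_\infty\le1/(3t).
\]
This forces $h_1=h_2=0$, and given $h$ there are $O(t^2)$ choices of $(k_1,k_2)$. Let $q$ be the lower right $2\times2$ block of $Q$, and put $y=(h_3,h_4)/t$. Then $H_t\ll t^2\mathscr N$, where $\mathscr N$ counts the $y\in t^{-2}\zed\times t^{-4}\zed$ with $|y|\le1$ and
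\[
 |\alpha qy-(i,t^2j)|_\infty\le t^{-2}/3\qquad\text{for some }i,j\in\zed .
\]

We use two observations. First, for real $z$ and $\theta\le\frac13$, the proportion of $\alpha$ for which $\alpha z$ is within $\theta$ of a nonzero integer is $O(\theta)$. Second, a square of side $t^{-2}$ contains $qy$ for $O(t^2/|\det q|)$ values of $y$, because its preimage is covered by $O(1/|\det q|)$ such squares. There are three cases.
\begin{itemize}
\item If $j\ne0$, each of the $O(t^6)$ values of $y$ occurs with probability $O(t^{-4})$.
\item If $j=0$ and $i\ne0$, then $qy$ lies in $\lle t^2$ squares and occurs with probability $O(t^{-2})$.
\item If $i=j=0$, then $qy$ lies in $\lle1$ squares.
\end{itemize}
Hence $\E_\alpha\mathscr N\lle\min(t^6,t^2/|\det q|)$.

Finally, $\det q$ is the Gram determinant of $Q_0$ on the forms $g^{-1}(xy^2)$ and $g^{-1}(y^3)$. If the latter is $(px+p'y)^3$, direct calculation gives
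\[
 \det q=\tfrac43\,pp'(p^6+p'^6).
\]
So $\int_\Omega\E_\alpha\mathscr N\,dg\lle t^2$, which proves the lemma.
\end{proof}

We now prove \eqref{B}. Take $t_0=\max(2,M)$. Lemma \ref{cusp} with $\zeta=\eta$ gives $\sC(t_0)\lle N^2T^{1/3}$. If $M<2$, the rest of \eqref{average} involves only forms $f$ within $O(1)$ of the hypersurface $\lambda=x$, with $f/N$ in a compact subset of $V^-$. There are $O(N^3)=O(N^2T^{1/3})$ of these. If $M\ge2$, use the first part of Lemma \ref{cover}, Cauchy--Schwarz, \eqref{ball} and Lemma \ref{ballmean}. Each term of the sum in \eqref{average} then has norm $\lle\eta^{-3}M^2=N^2T^{1/3}$ in $L^2(dx/x)$. This proves \eqref{B}, and with it Theorem \ref{mean}.

\section{Proof of Theorem \ref{point}}
It remains to prove \eqref{C}. Put $\delta=\frac1{720}$ and $t_0=MT^{\delta/2}$. If $t_0<2$, the trivial bound $O(N^4)$ suffices. Otherwise Lemma \ref{cusp} with $\zeta=1$ gives $\sC(t_0)\lle N^2T^{2/3-\delta}$.

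Fix $1\le t\le t_0$, and let $\Delta=a_t^{-1}L$ and $\mu=\max(1,t/M)\le T^{\delta/2}$. For any $Z$ we have $w(\lambda/N)\lambda^{-4iT}=(Z\eta)^{-1}\int\psi_{x,Z}\,dx/x$. So the term of \eqref{average} at height $t$ is
\begin{equation}\label{term}
 \ll\eta^{-4}Z^{-1}t^{-2}\int_{x\asymp N}\int_\Omega|\Theta_{x,Z}(a_tg)|\,dg\,\frac{dx}x .
\end{equation}

Suppose first that $t>T^{1/7}$, and take $Z=1$. The integrand vanishes unless the first coefficient of $xgf_0$ lies in $t^3\zed+O(M)$. The first coefficient of $gf_0$ has no critical point on $G$. So this confines $g$ to a set of measure $\ll(1+N/t^3)\eta\lle T^{-1/4}$. By Cauchy--Schwarz, \eqref{ball} and Lemma \ref{ballmean}, the quantity \eqref{term} is $\lle N^2T^{2/3-1/8}\mu^2$, which is acceptable.

Now let $t\le T^{1/7}$, and take $Z=T^{2\delta}\mu^4\le T^{1/180}$. Let $\chi_0\in C_c^\infty(G)$ majorize the indicator of $\Omega$. By Cauchy--Schwarz it suffices to show that
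\begin{equation}\label{goal}
 I:=\iint\chi_0(g)|\Theta_{x,Z}(a_tg)|^2\,dg\,\frac{dx}x\lle ZM^4t^4\mu^4 .
\end{equation}
Expanding the square gives $I=\sum_{h\in\Delta}I_h$, where
\[
 I_h=\sum_{v\in\Delta}W_h(v)\,e\big(\varphi(v+h)-\varphi(v)\big).
\]
Here $W_h(v)$ is the integral over $g$ and $x$ of $\chi_0(g)$ times the weights at $g^{-1}v$ and $g^{-1}(v+h)$. It vanishes unless $|h|\ll ZM$. Let $C_0$ be a large constant.

\subsection*{Small shifts}
For $|h|\le C_0M$, insert
\[
 1=\eta^{-1}\int\kappa\big(\eta^{-1}\log(\lambda(v)/y)\big)\frac{dy}y
\]
before integrating over $g$ and $x$. For fixed $g,x,y$, the first bound of Lemma \ref{theta} shows that the sum over $h$ and $v$ is $O(M^4H_M(a_tg,T/\pi y^2))$. For fixed $y$, the variable $x$ lies in a set of logarithmic measure $O(Z\eta)$. By Lemma \ref{ballmean}, these shifts satisfy \eqref{goal}.

\subsection*{Large shifts}
Let $|h|=zM$ with $C_0<z\ll Z$, and write $v=Nu$. Both $v$ and $v+h$ are within $O(M)$ of the ray through $gf_0$. So $W_h(Nu)$ is supported in a fixed compact subset of $V^-$, within $O(1/z)$ of the line $\bR h$. Its derivatives of order $j\ge0$ in $u$ are $O(Z\eta^4z^j)$. To see this, substitute $g=g_vg'$ and $x=\lambda(v)x'$ in the integral, and note that the $u$-derivatives of $g_v^{-1}g_{v+h}$ and $\lambda(v+h)/\lambda(v)$ are $O(z\eta)$.

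The phase is $F\phi(u)$ with $F=zT^{2/3}$. Together with all derivatives,
\[
 \phi=\phi_0+O(z\eta),\qquad \phi_0(u)=-\frac{h\cdot\nabla\log D(u)}{2\pi|h|}.
\]
On the line $\bR h$, Euler's identity shows that $|\phi_0|\asymp|\nabla\phi_0|\asymp1$. It also shows that the Hessian of $\phi_0$ there is that of $\log D$ times a factor of modulus $\asymp1$, and hence is nondegenerate. As $C_0$ is large, a partition of unity into $O(1)$ pieces lets us work on a ball of fixed radius where these properties persist and $\nabla\phi$, $\nabla\phi_0$ are diffeomorphisms.

Define $\phi^*(y)=\phi(u)-y\cdot u$ at $y=\nabla\phi(u)$, and define $\phi_0^*$ likewise. Since $\phi_0$ is homogeneous of degree $-1$, the function $\phi_0^*(y)=2\phi_0(u)$ is homogeneous of degree $\frac12$ and has modulus $\asymp1$. So the third and fifth derivatives of $\phi^*$ have modulus $\asymp1$ in every direction within a small fixed angle of the radial one.

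Put $K=T^{2/3}/N\ge T^{1/6-\epsilon}$. Since $t\le K$, a cube of side $K$ contains $O(K^4(1+t^3/K))$ points of $\Delta^*$. Apply Poisson summation and stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho}. Up to a negligible error, each piece of $I_h$ equals
\[
 ZM^4F^{-2}\sum_{k\in\Delta^*,\ |k|\ll zK}\left\{W^*\Big(\frac k{zK}\Big)e\Big(F\phi^*\Big(\frac k{zK}\Big)\Big)+O\Big(\frac{z^6}F\Big)\right\}.
\]
Here $W^*\ll1$ and $\nabla W^*\ll z$, and $W^*$ is supported within $O(1/z)$ of a segment. So the main terms lie in $O(z)$ cubes of side $K$. Let $K^4\Xi$ bound their sum over any one cube, uniformly in $h$. Since $M^4F^{-2}K^4=z^{-2}$, we obtain
\[
 I_h\ll Zz^{-1}\big(\Xi+T^{-1/3}\big).
\]
There are $O(z^4M^4\mu^4t^2)$ vectors $h\in\Delta$ with $|h|\le zM$. Summing dyadically over $z$, we see that \eqref{goal} follows from
\begin{equation}\label{Xi}
 \Xi\lle t^2Z^{-3}.
\end{equation}

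Trivially $\Xi\ll1+t^3/K\lle1+t^2T^{-1/42}$. As $Z^3\le T^{1/60}$, this proves \eqref{Xi} when $t^2\ge Z^3$. So assume $t\le T^{1/120}$.

Choose a vector of $\Delta^*$ of length $\asymp t^3$ making a small angle with the center of the cube. The points of the cube split into $O(K^3t^3)$ progressions with this difference, each of length $O(J)$, where $J=K/t^3$. On each progression $W^*$ has variation $O(1)$. For $j=3$ and $j=5$, the $j$th derivative of the phase has modulus $\asymp T^{2/3}z^{1-j}J^{-j}$. Lemma \ref{HB} and partial summation give
\[
 \Xi\lle\big(T^{2/3}J^{-j}\big)^{\frac1{j(j-1)}}+J^{-\frac1{j(j-1)}}+\big(T^{2/3}Z^{1-j}\big)^{-\frac2{j^2(j-1)}}.
\]

If $\mu=1$, then $Z^3=T^{1/120}$ and $J\ge T^{1/6-\epsilon}t^{-3}$. Taking $j=5$,
\[
 \Xi\lle t^{3/4}T^{-1/120}+T^{-1/75}Z^{2/25}\ll t^2Z^{-3}.
\]
If $\mu>1$, then $M<t$, so $J=T^{1/3}/(Mt^3)\ge T^{3/10}$. Taking $j=3$,
\[
 \Xi\lle T^{-7/180}+T^{-1/20}+T^{-2/27}Z^{2/9}\ll T^{-1/60}\le Z^{-3}.
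\]
This establishes \eqref{Xi}. The proofs of Proposition \ref{main} and Theorem \ref{point} are complete. \qed

\end{document}
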